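\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Flame extinction in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a rigorous analysis of the extinction transition in the
phase-field model of slow combustion of Provatas {\it et al.} For
arbitrary diffusion and cooling constants, the critical reactant
concentration is asymptotic to $\eta_c/(\ln\lambda)^2$ at large heat
release $\lambda$, where $\eta_c$ is the threshold of an explicit
continuum percolation problem. In an infinite family of open parameter
windows the fire burns exactly a site percolation cluster. In the first
window, on the triangular lattice, the correlation-length exponent is
$4/3$ and the velocity vanishes with an exponent of at most $4/9$. The
mean-field value $1/2$ proposed for both exponents is therefore not a
universal property of the model.
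\end{abstract}

\maketitle

A reaction front which loses heat to its surroundings advances only if
it finds enough fuel. When the fuel is scattered at random, extinction
becomes a phase transition. Provatas, Ala-Nissila, Grant, Elder and
Pich\'e \cite{Pro95} studied this transition in two dimensions by
coupling a temperature field to an immobile reactant. Their simulations
gave a critical concentration $c^*\approx0.19$, a velocity
$v\sim(c-c^*)^\phi$ and a correlation length $\xi\sim(c-c^*)^{-\nu}$,
with $\phi$ and $\nu$ close to the mean-field value $1/2$. They
attributed this to the long range of thermal diffusion. Here we treat
the same equations analytically. We prove that a transition exists at
large heat release, however long the diffusion length, and find its
position asymptotically. For strong cooling we find the threshold
exactly, and exhibit an open set of parameters where neither exponent
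is $1/2$.

The link between combustion and percolation has been examined several
times since. Kuittu {\it et al.} \cite{Kui98} found ordinary
percolation exponents for a cellular automaton, but argued that the
phase-field model differs from it by being mean-field. Grinchuk and
Rabinovich \cite{Gri04} simulated a percolation transition for stepwise
kinetics. Closest to our work is that of Schiulaz {\it et al.}
\cite{Sch17}, on hot spots which explode instantly at a given
temperature. Neglecting the accumulation of heat, they assigned an
ignition radius to each spot, and confirmed the resulting percolation
picture numerically for strong dissipation. We use that picture too.
The rigorous results known to us concern uniform fuel \cite{Gha13}, or
scalar equations in random media \cite{Zha21}. The present model has no
comparison principle, so more fuel need not mean more fire, and it has
no ignition temperature, so fuel may smolder away without flaming. Our
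main task is to control these effects in an infinite medium.

We use the spatial discretization of Ref.~\cite{Pro95}. The temperature
$T_x$ and the reactant $C_x$ at a lattice site $x$ obey
\begin{align}
\dot T_x&=D\sum_{y\sim x}(T_y-T_x)-\Gamma T_x+\lambda q(T_x)C_x,
\nonumber\\
\dot C_x&=-q(T_x)C_x,\qquad q(T)=T^{3/2}e^{-1/T}.
\label{model}
\end{align}
Here $D,\Gamma,\lambda>0$ measure diffusion, cooling and heat release,
and the bath is at zero temperature \cite{bath}. The lattice is square,
with coordination number $Z=4$, unless the triangular lattice ($Z=6$)
is specified. We write $\gamma=\Gamma+ZD$ and $\kappa(T)=q(T)/T$, which
increases from $0$ to $\infty$. The fire is lit on a set $S$, where
initially $T=\lambda$ and $C=0$. Elsewhere $T=0$, and each site
independently carries a ``tree'' ($C=1$) with probability $c$ and is
otherwise empty ($C=0$).

A tree becomes {\it hot\/} at the first time $\tau_x$ when
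$T_x=\lambda/8$. Sites of $S$ are hot at time zero. In probabilistic
statements $S$ is the origin, and $P(c)$ is the probability that
infinitely many trees become hot. Since $P$ is not known to be
monotone, we define two thresholds,
\[
c_-=\inf\{c:P(c)>0\},\quad c_+=\sup\{c:P(c)=0\}.
\]
The velocities $v_-$ and $v_+$ are the lower and upper limits of
$N/\inf\{\tau_x:|x|\ge N\}$ as $N\to\infty$.

Our first result holds for all fixed $D$ and $\Gamma$. Put
$\ell=\ln\lambda$, and introduce the norm
\begin{gather}
\|x\|=\max\{p\cdot x:F(p)\le\Gamma\},\label{norm}\\
F(p)=2D(\cosh p_1+\cosh p_2-2).\nonumber
\end{gather}
Take a planar Poisson process of intensity $\eta$, add a point at the
origin, and join two points if $\|x-y\|\le1$. Let $\Pi(\eta)$ be the
probability that the cluster of the origin is infinite, and
$\eta_c\in(0,\infty)$ the threshold of this continuum percolation
problem \cite{Mee96}. Then, as $\lambda\to\infty$,
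\begin{equation}
c_\pm=\frac{\eta_c+o(1)}{\ell^{2}},\qquad
P(\eta/\ell^2)\to\Pi(\eta),
\label{main1}
\end{equation}
the latter at every continuity point of $\Pi$.

Our second result involves no limit, and holds on either lattice. For
$0<\epsilon\le1/4$ define temperatures $\theta<\Theta$ by
\begin{equation}
\lambda\kappa(\theta)=\epsilon\Gamma,\qquad
\lambda\kappa(\Theta)=8\gamma.
\label{temps}
\end{equation}
Let $\delta=D/\gamma$ and $\epsilon=1/4$, and suppose that for some
integer $k\ge1$
\begin{equation}
8\,(e/\delta)^k\,\Theta<\lambda<\frac{\theta}{3\,(8\delta)^{k+1}}.
\label{window}
\end{equation}
Let $d(x)$ be the least number of hops from $S$ to the tree $x$, where
each hop lands on a tree and spans at most $k$ lattice bonds. Set
$d(x)=\infty$ if there is no such route. Then, for every $S$ and every
arrangement of trees,
\begin{equation}
t_-\,d(x)\le\tau_x\le t_+\,d(x),
\label{main2}
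\end{equation}
where $t_\pm\in(0,\infty)$ depend only on the parameters. In particular
$c_-=c_+$ is exactly the threshold of site percolation of range $k$.
Each window (\ref{window}) is open and nonempty. Indeed, if $\Gamma$ is
fixed and $\lambda=\delta^{-\mu}$ with $k<\mu<k+1$, then $\theta$ and
$\Theta$ are of order $1/\ell$, and (\ref{window}) holds for small $D$.

Both results rest on three deterministic estimates. Solutions of
Eq.~(\ref{model}) have $T\ge0$ and $0\le C\le1$, and no site supplies
more than $\lambda$ units of heat. Hence
$\sup T\le\lambda+(ZD/\gamma)\sup T$ on any time interval. Integrating
the equation in time gives a similar inequality for $\int T_x\,dt$.
Thus
\begin{equation}
T_x\le M\equiv\lambda\gamma/\Gamma,\qquad
\int_0^\infty T_x\,dt\le\lambda/\Gamma,
\label{apriori}
\end{equation}
and the bounded solution is unique and global. We say that a tree
becomes {\it warm\/} at the first time $w_x$ when $T_x=\theta$, and
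{\it ignites\/} at the first time $i_x$ when $T_x=\Theta$. In both
regimes $\Theta<\lambda/8$, so these events precede $\tau_x$. Bounding
$\dot T_x$ from above gives
\begin{equation}
i_x\ge w_x+t_-,\qquad
t_-\equiv\frac{\Theta-\theta}{ZDM+\lambda q(\Theta)}.
\label{tminus}
\end{equation}

(i) A tree which has not smoldered for long becomes hot soon after it
ignites:
\begin{equation}
i_x-w_x\le B\equiv\frac{\lambda}{32\gamma\Theta}
\quad\Longrightarrow\quad \tau_x\le i_x+t_1,
\label{runaway}
\end{equation}
where $t_1=\gamma^{-1}\ln(\lambda/\Theta)$. To see this, note that the
integral of $q(T_x)$ up to $w_x$ is at most
$\kappa(\theta)\lambda/\Gamma=\epsilon$. From $w_x$ to $i_x$ it is at
most $Bq(\Theta)=1/4$. So $C_x(i_x)\ge e^{-1/2}>1/2$. While
$T_x\ge\Theta$ and $C_x\ge1/4$ we have $\lambda qC_x\ge2\gamma T_x$,
and therefore
\[
\dot T_x\ge-\tfrac12\lambda\dot C_x\ge\gamma T_x.
\]
Either $C_x$ falls to $1/4$ within time $t_1$, or $T_x$ grows
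exponentially throughout that time. In both cases $T_x$ reaches
$\lambda/8$.

(ii) A hot site heats its surroundings. Let $G(x,s)$ be the fundamental
solution of the temperature equation without reaction. Since the
reaction term is nonnegative,
\begin{equation}
T_y(\tau_x+s)\ge(\lambda/8)\,G(y-x,s).
\label{heat}
\end{equation}

(iii) A warm tree has an ignited site nearby. Let $w_y<\infty$ and
$m_x=\max_{t\le w_y}T_x(t)$. Call $x\notin S$ passive if it is empty or
$m_x\le\theta$. Up to time $w_y$, a passive site obeys
$\dot T_x\le D\sum_{x'\sim x}m_{x'}-(\gamma-\epsilon\Gamma)T_x$. Hence
$m_x$ is at most $r$ times the average of $m$ over its neighbors, where
$r=ZD/(\gamma-\epsilon\Gamma)<1$. Run a simple random walk $X_l$ from
$y$ until the first step $J$ at which it is not on a passive site. Here
$J\ge1$, because $m_y=\theta$. Up to that step $r^lm_{X_l}$ is a
bounded submartingale. Let $I$ consist of $S$ and the trees with
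$i_x\le w_y$. If $X_J\notin I$ then $m_{X_J}<\Theta$, and so
\begin{equation}
\theta-r\Theta\le M\,\mathbb E\,[\,r^J;\,X_J\in I\,].
\label{cause}
\end{equation}
When $r\Theta<\theta$, this forces a site of $I$ to lie within a
bounded distance of $y$. If that site is a tree we repeat the argument
from it. By (\ref{tminus}) each repetition goes back in time by at
least $t_-$, so we reach $S$ in finitely many steps. We call the
resulting sequence a {\it causal chain\/} of $y$. Each of its trees
other than $y$ ignites no later than the preceding one becomes warm.

Estimate (iii) already shows that $c_->0$ for all $D$, $\Gamma$ and
$\lambda$, including the values simulated in Ref.~\cite{Pro95}. Its
proof does not use the definition of $\Theta$, which may be replaced by
any number in $(\theta,\theta/r)$. The warm trees then lie in a
percolation cluster of some finite range, and this is almost surely
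finite at small $c$. The same random walk bound shows that $\sup_tT_x$
decays exponentially away from that cluster.

We now prove (\ref{main2}). The window (\ref{window}) implies
$\delta<1/4000$, so $M\le2\lambda$ and $r\le8\delta$. It follows that
\[
r\Theta+Mr^{k+1}\le3\lambda(8\delta)^{k+1}<\theta.
\]
By (\ref{cause}), causal chains can be chosen with steps of at most $k$
bonds. With (\ref{tminus}) this gives the lower bound in (\ref{main2}).
Next, if $x$ is $j$ bonds from the origin, $1\le j\le k$, then
\[
G(x,j/\gamma)\ge e^{-j}(\delta j)^j/j!\ge(\delta/e)^k.
\]
By (\ref{heat}) and (\ref{window}), every tree within $k$ bonds of a
hot site has ignited after a further time $t_2=k/\gamma$. Put
$t_+=t_1+t_2$ and $Y=\lambda/\Theta$. Since $Y>10^4$ and $k\le\ln Y$,
we have $\gamma t_+\le2\ln Y\le Y/32$, that is, $t_+\le B$.

Follow a causal chain outward from $S$. Suppose that its site $x$ is in
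$S$ or satisfies $\tau_x\le i_x+t_1$. For the next tree $y$ we then
have $\tau_x\le w_y+t_1$, hence $i_y\le w_y+t_+$, and (\ref{runaway})
gives $\tau_y\le i_y+t_1$. By induction this holds for every warm tree.
Each hop therefore takes at most $t_2+t_1$, which completes the proof
of (\ref{main2}).

We turn to (\ref{main1}). Fix a small $\epsilon$, and define three
distances in the norm (\ref{norm}),
\[
R_0=(1-4\epsilon)\ell,\quad R_-=(1-\epsilon)\ell,\quad
R_+=(1+2\epsilon)\ell,
\]
so that $R_0+R_+=2R_-$. As $\lambda\to\infty$, both $\theta\ell$ and
$\Theta\ell$ tend to 1. Thus $t_1=O(\ell)$, the time $B$ is of order
$\lambda\ell$, and the left side of (\ref{cause}) is at least
${\rm const}/\ell$.

If $F(p)\le\Gamma$, convexity gives
$F((1-\epsilon)p)\le(1-\epsilon)\Gamma$. This says that
$r^l\exp[(1-\epsilon)p\cdot X_l]$ is a supermartingale. Optimizing over
$p$, we get $\mathbb E[r^J;X_J=x]\le e^{-(1-\epsilon)\|x-y\|}$. If all
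of $I$ were farther than $R_+$ from $y$, the right side of
(\ref{cause}) would be $O(\ell\lambda^{-\epsilon+2\epsilon^2})$, which
is too small. So causal chains can be chosen with steps of at most
$R_+$.

Conversely, $g(x)=\int_0^\infty G(x,s)\,ds$ decays as
$e^{-(1+o(1))\|x\|}$ \cite{green}. Hence
$g(x)\ge\lambda^{-1+\epsilon/2}$ for $\|x\|\le R_-$ and large
$\lambda$. In this regime we take $t_2=2\ell/\Gamma$. Times $s>t_2$
contribute at most $\lambda^{-2}/\Gamma$ to $g$, so
$G(x,s)\ge\lambda^{-1+\epsilon/2}/2t_2$ for some $s\le t_2$. By
(\ref{heat}), every tree within $R_-$ of a hot site has ignited after a
further time $t_2$.

The trees may be generated by a Poisson process of intensity
$-\ln(1-c)$, a site being occupied when its unit cell contains a point.
This changes distances by $O(1)$. The warm trees lie in the
$R_+$-cluster of the origin, and $\epsilon$ is arbitrary. Hence, for
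$\eta'>\eta$ and large $\lambda$,
\begin{equation}
P(c)\le\Pi(\eta')\quad\mbox{for all }c\le\eta/\ell^2.
\label{upper}
\end{equation}
To obtain (\ref{main1}) it remains to show that, for
$\eta>\eta'>\eta_c$,
\begin{equation}
\liminf_{\lambda\to\infty}\ \inf_{c\ge\eta/\ell^2}P(c)\ge\Pi(\eta').
\label{lower}
\end{equation}
This does not follow from the existence of an infinite $R_-$-cluster. A
tree at a distance between $R_-$ and $R_+$ from the fire may be left
warm, lose its fuel slowly, and cut the cluster. It may also leave
other trees in the same state. We shall show that blocking the fire in
this way requires defects of the medium on every length scale.

Choose $\epsilon$ with $(1-4\epsilon)^2\eta>\eta'$, and let
$c\ge\eta/\ell^2$. Let $E$ be the event that an infinite path of trees,
with steps of at most $R_0$, starts at the origin. For large $\lambda$
its probability is at least $\Pi(\eta')$. Surround each tree by a
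closed ball of radius $R_0/2$ in the norm (\ref{norm}), and call a
lattice bond open if it is covered by these balls. To keep translation
invariance we give the origin a ball with probability $c$. Being hot
from the start, it can serve as a tree below. Cut the plane into square
tiles of side $n=2\lceil K\ell\rceil$. We take $K$ so large that a step
of norm $R_+$ has Euclidean length at most $n/3$. Call a tile
{\it good\/} if, in the block of $205\times205$ tiles centered on it,
every row and every column of tiles is crossed lengthwise by an open
path.

The probability $p_0$ that a tile is not good tends to zero as
$K\to\infty$, uniformly in $c$ and in large $\lambda$. Indeed, by
comparison with continuum percolation at $\eta'$, a tile meets an
infinite open cluster with probability tending to 1. In that case one
of the four $n\times3n$ rectangles around it is crossed the short way.
The open bonds are positively associated, so by the square-root trick
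each of these four crossings has probability tending to 1.
K\"ohler-Schindler and Tassion \cite{Koh23} proved that, for any
positively associated bond percolation with the symmetries of the
square lattice, a rectangle is crossed the long way with probability at
least $\psi(p)$, where $p$ is the probability of crossing it the short
way. Here $\psi$ is an increasing homeomorphism of $[0,1]$ which
depends only on the aspect ratio. The assertion follows.

Now put $f(u)=w_u/t_0$ for warm trees, $f=0$ at the origin, and
$f=\infty$ elsewhere. The constant $t_0$ is fixed below and does not
depend on $\lambda$. For $j\ge0$ let $a_j=2-2^{-j}$ and
$b_j=40+2^{-j}$. We call a site $z$ with $f(z)<\infty$
{\it $j$-stalled\/} if there is a plane curve $\sigma(s)$, $s\ge0$,
starting at $z$ and parametrized by Euclidean arc length, such that
\begin{equation}
f(u)+b_j|u-\sigma(s)|\ge f(z)+a_js\quad\mbox{for all }u,s.
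\label{stall}
\end{equation}
In words, nothing near $z$ was warm much before $z$, and yet the fire
fails to keep up with a point moving along $\sigma$. A $(j+1)$-stalled
site is also $j$-stalled. We need two properties of stalled sites.

(A) {\it On $E$, and for large $\lambda$, no $0$-stalled site lies in a
good tile.} Suppose that $z$ does, and let $\mathcal N$ be the union of
the open crossings of its block. This set is connected and meets every
tile of the block. It also contains a circuit in each square ring of
tiles about the central one. The set $\mathcal T$ of trees whose balls
meet $\mathcal N$ is connected by steps of at most $R_0$. All sites
used in this argument lie within $150n$ of $z$. Taking $s=0$ in
(\ref{stall}), none of them was warm before $w_z-6150\,nt_0$. Since
$nt_0=O(\ell)\ll B$, estimate (\ref{runaway}) applies to any of them
which ignites by time $w_z+nt_0$.

If the origin is outside the central $5\times5$ tiles, a causal chain
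of $z$, drawn as a polygon, meets the circuit in the second ring. The
meeting point is within $R_+/2$ of a site $x\ne z$ of the chain, and
within $R_0/2$ of a tree of $\mathcal T$. Thus $x$ is within $R_-$ of
$\mathcal T$, and it is hot by time $w_z+t_1$. If the origin is inside
those tiles, we take $x$ to be the origin, and follow the path given by
$E$ until it meets $\mathcal N$.

In either case every tree of $\mathcal T$ can be reached from $x$ by
steps of at most $R_-$, through trees within $150n$ of $z$. A shortest
such route has $O(K^2)$ steps, since its nonconsecutive sites are more
than $R_-$ apart. Each step takes at most $t_1+t_2=O(\ell)$. We can
therefore fix $t_0=O(K)$ so that all of $\mathcal T$ is hot by time
$w_z+nt_0$. Some $u\in\mathcal T$ lies within $2n$ of $\sigma(100n)$.
For this $u$ and $s=100n$, the left side of (\ref{stall}) is at most
$f(z)+83n$ and the right side is $f(z)+100n$. This contradiction
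proves (A).

(B) {\it Let $z$ be $(j+1)$-stalled, $\rho\ge n$ and $|z|>2\rho$. Then
there is a $j$-stalled site $z'$ with}
\begin{equation}
\rho<|z'-z|\le15000\cdot4^j\rho.
\label{double}
\end{equation}
For the proof, shift coordinates and $f$ so that $z=0$ and $f(z)=0$.
Write $a=a_j$, $b=b_j$ and $\zeta=2^{-j-1}$. By hypothesis,
\begin{equation}
f(u)\ge(a+\zeta)s-(b-\zeta)|u-\sigma(s)|.
\label{hyp}
\end{equation}
Consider $h(s)=b\max(|\sigma(s)|-2\rho,0)-as$. Taking $u=z$ in
(\ref{hyp}) gives $h(s)\ge\zeta s-2b\rho$. Since $h(0)=0$, the minimum
of $h$ is attained at some $s_0\le82\rho/\zeta$. Moreover
$|\sigma(s_0)|\ge2\rho$, because $h$ strictly decreases while
$|\sigma|<2\rho$. We build a new curve $\tilde\sigma$. It goes once
around the circle of radius $2\rho$, then radially out to
$\sigma(s_0)$, and then follows $\sigma$. Along it,
\begin{equation}
b(|\tilde\sigma(s)|-2\rho)-as\ge-4\pi a\rho.
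\label{moat}
\end{equation}
Indeed, this is clear on the circle, and the left side increases on the
radial part. Afterwards it never falls below its value at
$\sigma(s_0)$, because $s_0$ minimizes $h$.

We now minimize
\[
\Phi(u,s)=f(u)+b|u-\tilde\sigma(s)|-as.
\]
Let $u$ be warm with $|u|\le\rho$. By (\ref{moat}), for all $s$,
\[
\Phi(u,s)\ge f(u)+(40-8\pi)\rho>f(u)+14\rho.
\]
But the fire was lit outside the circle. A causal chain of $u$
therefore has a site $u'$ within $n/3$ of the circle, and
$f(u')\le f(u)$. For suitable $s$,
\[
\Phi(u',s)\le f(u)+41n/3<f(u)+14\rho.
\]
So no minimum has $|u|\le\rho$. Taking $u=z$, we also see that
$\inf\Phi<14\rho$.

On the last part of the curve, $\tilde\sigma(s)=\sigma(s')$ with
$s\le s'+11\rho$. There (\ref{hyp}) gives
\[
\Phi\ge\zeta\,(s'+|u-\sigma(s')|)-22\rho\ge\zeta|u|-22\rho.
\]
On the first two parts, $|\tilde\sigma|\le s_0$ and $s\le s_0+11\rho$.
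There (\ref{hyp}) at $s=0$ gives $\Phi\ge\zeta|u|-43s_0-22\rho$. Hence
the set where $\Phi\le14\rho$ is bounded, and the minimum is attained
at some $(z',s^*)$. It has $|z'|\le(36\rho+43s_0)/\zeta$, which implies
(\ref{double}).

Finally, take the curve which runs straight from $z'$ to
$\tilde\sigma(s^*)$, a distance $l$, and then follows $\tilde\sigma$.
Minimality says that, for all $u$ and $s\ge0$,
\[
f(u)+b|u-\tilde\sigma(s^*+s)|\ge f(z')+bl+as.
\]
Since $b\ge a$, this gives (\ref{stall}) beyond the straight segment.
On the segment, (\ref{stall}) follows from the case $s=0$ and the
triangle inequality. This proves (B).

Properties (A) and (B) feed a renormalization scheme of a type familiar
from dependent percolation \cite{Szn10}. Let $\rho_0=1000n$ and
$\rho_{j+1}=10^5\,4^j\rho_j$. A tile is $0$-bad if it is not good. It
is $(j+1)$-bad if it is $j$-bad and there is another $j$-bad tile, with
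the two centers between $\rho_j/2$ and $\rho_{j+1}/6$ apart. By
induction, being $j$-bad depends only on the trees within $\rho_j/5$ of
the center, so these two events are independent. The probability $p_j$
of being $j$-bad thus obeys $p_{j+1}\le(\rho_{j+1}/n)^2p_j^2$. As
$\sum_j2^{-j}\ln(\rho_j/n)$ converges,
\[
p_j\le(Ap_0)^{2^j}
\]
with an absolute constant $A$. Let $E'$ be the event that, for every
$j$, no $j$-bad tile comes within $2\rho_j$ of the origin. Its
probability tends to 1 as $p_0\to0$, hence as $K\to\infty$.

On $E\cap E'$ every $j$-stalled site lies in a $j$-bad tile. For $j=0$
this is (A). If it holds for $j$ and $z$ is $(j+1)$-stalled, then the
tile of $z$ is $j$-bad, so $|z|>2\rho_j$. Property (B) with
$\rho=\rho_j$ supplies the second $j$-bad tile. Since
$\rho_j\to\infty$, no site can be stalled at all levels on $E\cap E'$.

Suppose now that $v_+<1/(3t_0)$, as is the case if the fire dies. Then
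$\tau_x\ge3t_0|x|-{\rm const}$ for all hot trees. Follow a causal chain
from a warm tree $u$ to its first later member $x$ which is the origin
or has $i_x-w_x\le B$. If this takes $m$ steps, then
$w_u\ge(m-1)B+\tau_x-t_1$ and $|u-x|\le mn/3$. Since $B\ge nt_0$, we
obtain $f(u)\ge3|u|-{\rm const}$. So $f(u)-2u_1$ attains its minimum at
some site $z$. This site is stalled at all levels, with $\sigma$ the
ray from $z$ in the first coordinate direction. We conclude that
\[
v_+\ge1/(3t_0)\quad\mbox{on }E\cap E'.
\]
The fire therefore survives on this event, with a bound on $v_+$ which
is independent of $\lambda$. Letting $K\to\infty$ after
$\lambda\to\infty$ proves (\ref{lower}), and with it (\ref{main1}).

Critical exponents follow from (\ref{main2}). We take $k=1$ on the
triangular lattice, where the exponents of site percolation are known
rigorously \cite{Smi01}. Let $\xi$ be the decay length of the
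probability that a fire reaches a given distance and then dies. Then
$c^*=1/2$, and
\begin{equation}
P(c)=(c-c^*)^{5/36+o(1)},\quad \xi=|c-c^*|^{-4/3+o(1)}.
\label{expo}
\end{equation}
We claim also that there is $\phi_0>0$ such that, almost surely when
the fire survives,
\begin{equation}
(c-c^*)^{4/9+o(1)}\le v_-\le v_+\le{\rm const}\,(c-c^*)^{\phi_0}
\label{vel}
\end{equation}
as $c\downarrow c^*$. The velocity thus vanishes continuously, but not
with $\phi=1/2$. These bounds are consistent with the value
$\phi\approx0.17$ measured for the automaton in Ref.~\cite{Kui98}.

For the lower bound we use two facts about near-critical percolation
\cite{Smi01}. First, if $n=\lceil K\xi\rceil$, a $3n\times n$
parallelogram is crossed lengthwise with probability tending to 1 as
$K\to\infty$, uniformly for $c$ slightly above $c^*$. Second, for
$m\le\xi$, the probability of two occupied arms and one empty arm from
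a site to distance $m$ is $m^{-2/3+o(1)}$. Every site of the lowest
crossing has such arms to the boundary \cite{Mor05}. The mean length of
that crossing is therefore at most
\[
{\rm const}\ n\sum_{m\le n}\min(m,\xi)^{-2/3+o(1)}=\xi^{4/3+o(1)}.
\]
Place $n\times n$ boxes on a grid of spacing $2n$. Join two neighboring
boxes if the parallelogram spanning them is crossed lengthwise and both
boxes are crossed transversely, by paths of length at most
$\xi^{4/3+o(1)}$. By Markov's inequality these joins can be made as
likely as we wish, and their dependence has a fixed finite range. So
they contain an infinite directed path \cite{Lig97}. Along it the
infinite cluster, which is unique, advances a distance of order $\xi$
in at most $\xi^{4/3+o(1)}$ hops. By (\ref{main2}),
$v_-\ge\xi^{-1/3+o(1)}$, as claimed.

For the upper bound we use a consequence of the theorem of Aizenman and
Burchard \cite{Aiz99}. There is $\phi_0>0$ such that, at $c^*$, the
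probability that a box of side $5n$ contains an occupied path of
diameter at least $n$ with fewer than $n^{1+\phi_0}$ sites tends to
zero. For any event determined by $V$ sites, differentiation and the
Cauchy--Schwarz inequality give
\begin{equation}
\Bigl|\frac{d}{dc}{\rm Prob}\Bigr|\le\sqrt{\frac{V}{c(1-c)}}.
\label{ccfs}
\end{equation}
So such short paths remain unlikely at $c$ if $n$ is a small multiple
of $(c-c^*)^{-1}$. Call a tile of side $n$ slow if the concentric box
of side $5n$ contains none. By a Peierls estimate, almost surely at
least half the tiles are slow in every large connected set of tiles
containing the origin. A path to a large distance $N$ thus visits at
least ${\rm const}\,N/n$ slow tiles. Their boxes overlap boundedly, so
the path has at least ${\rm const}\,Nn^{\phi_0}$ sites. With
(\ref{main2}) this proves (\ref{vel}).

It is instructive to compare these results with mean-field theory, in
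which the reactant has uniform density $c$. The equations then involve
only the product $\lambda c$. By (\ref{lower}) applied to the full
lattice, a uniform medium burns once $\lambda c$ exceeds a constant.
Its threshold is $O(1/\lambda)$, smaller than (\ref{main1}) by a
diverging factor. Nor can the mean-field velocity vanish continuously.
A bounded planar front in the continuum satisfies
\[
-DT''-vT'+\Gamma T=\lambda q(T)C=\lambda vC'.
\]
The Green function of the left side has integral $1/\Gamma$ and maximum
$(v^2+4D\Gamma)^{-1/2}$. The first fact gives
$\lambda\kappa(T_{\max})\ge\Gamma$, and the second gives
$T_{\max}\le\lambda v/(2\sqrt{D\Gamma})$. For every $c\le1$, therefore,
\[
v\ge2\sqrt{D\Gamma}\,\kappa^{-1}(\Gamma/\lambda)/\lambda>0.
\]
This is the classical quenching at finite speed \cite{Zel41}. The
square-root law of Ref.~\cite{Pro95} cannot hold down to $v=0$ for such
fronts.

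A second restriction, also valid for all parameters, concerns
finite-size scaling. It is the argument of Chayes {\it et al.}
\cite{Cha86}. In a sample of side $L$ and fixed aspect ratio,
(\ref{ccfs}) shows that no probability changes appreciably unless $c$
changes by at least order $1/L$. The distribution of an observable
cannot then have a nontrivial limiting dependence on
$(c-c^*)L^{1/\nu}$ with $\nu<1$.

Equation (\ref{main1}) indicates why long-range diffusion need not
produce mean-field behavior. For $\Gamma\ll D$ the ignition radius is
about $\sqrt{D/\Gamma}\,\ln\lambda$ lattice spacings, which can be
arbitrarily large. However, the threshold falls as the inverse square
of this radius. At the transition, a burning tree has on average only a
bounded number of others within reach.

Our constants are far from optimal, and the values $D=0.2$,
$\Gamma=0.05$, $\lambda=8$ of Ref.~\cite{Pro95} are covered by neither
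(\ref{main1}) nor (\ref{window}). For those values we have proved only
that $c_->0$, together with the restrictions on planar fronts and
finite-size scaling. We have not addressed the Kardar-Parisi-Zhang
roughening found there above threshold. The crossover to it is
affected, however. In the setting of (\ref{expo}), crossing a
correlation length takes a time of at least
$t_-\xi=(c-c^*)^{-4/3+o(1)}$, in place of the mean-field
$(c-c^*)^{-1}$.

In summary, we have proved that the phase-field model of slow
combustion has an extinction transition at large heat release, for
every diffusion and cooling constant. Its threshold and survival
probability are asymptotically those of continuum percolation, and
smoldering cannot block the front. In the windows (\ref{window}) the
reduction to percolation is exact. In the first of them, on the
triangular lattice, it gives $\nu=4/3$ and confines the velocity
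exponent to $0<\phi\le4/9$.

\begin{thebibliography}{99}
\bibitem{bath}
With a bath temperature $T_0>0$ all the reactant decays spontaneously,
at a rate of at least $q(T_0)$, even if no fire is lit. Indefinite
propagation is thus a question about $T_0=0$. For the value $T_0=0.01$
of Ref.~\cite{Pro95}, $q(T_0)=10^{-3}e^{-100}$.
\bibitem{green}
This standard fact can be seen as follows. The function $g$ is the
Green function of a killed random walk, so
$g(x+y)g(0)\ge g(x)g(y)$. By subadditivity, $-\ln g$ is asymptotic to a
norm. The sum $\sum_xg(x)e^{p\cdot x}$ converges inside the dual unit
ball of that norm and diverges outside it. But this sum equals
$\int_0^\infty e^{(F(p)-\Gamma)s}ds$. The dual ball is therefore
$\{F\le\Gamma\}$.
\end{thebibliography}

\end{document}
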